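\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OSM}{{}^0\!SM}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\title[The Non-Abelian X-Ray Transform on Simple AH Surfaces: A Short Proof]{A Short Proof of Gauge Equivalence for the Non-Abelian X-Ray Transform on Simple Asymptotically Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eptaminitakis and Grebnev showed that on a simple asymptotically hyperbolic surface, scattering data determine a unitary connection and a skew-Hermitian Higgs field up to gauge. We give a short, self-contained proof that uses neither microlocal analysis nor boundary determination. One Pestov estimate yields, by duality, distributional integrating factors that depend holomorphically on a small parameter. Their powers replace the usual exponentials, and analytic continuation in the parameter replaces division by them.
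\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

This paper gives a new proof of the main theorem of \cite{EG26}, under the same hypotheses. The tools are ordinary differential equations, an energy identity and the Riesz representation theorem. We first describe the geometry and the inverse problem.

\subsection{Setup}

Let $M$ be a compact oriented surface with boundary. We take it to be connected, since components can be treated one at a time. Let $\rho\in C^\infty(M)$ be positive on the interior $M^\circ$ and vanish to exactly first order on $\partial M$. A metric $g$ on $M^\circ$ is \textbf{asymptotically hyperbolic (AH)} if $\bar g=\rho^2g$ extends to a smooth metric on $M$ and $|\dd\rho|_{\bar g}=1$ on $\partial M$. By \cite{GL91} we may choose $\rho$, and a periodic coordinate $y$ near each boundary circle, so that on a collar of $\partial M$
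\begin{equation}\label{eq:normal}
g=\frac{\dd\rho^2+h(\rho,y)^2\,\dd y^2}{\rho^2},
\end{equation}
with $h$ smooth and positive up to $\rho=0$. It follows that $g$ is complete and that its Gauss curvature $K$ tends to $-1$ as $\rho\to0$.

The surface is \textbf{nontrapping} if $\rho\to0$ at both ends of every geodesic. As in \cite{GGSU19,EG26}, it is \textbf{simple} if in addition no nonzero Jacobi field along a geodesic has length tending to $0$ at both ends.

We write $SM^\circ$ for the unit sphere bundle, $X$ for the geodesic vector field, and $V$ for the generator of the rotation of the fibers. The notation $(\cdot,\cdot)$ and $\|\cdot\|$ refers to $L^2(SM^\circ)$ with the Liouville measure; the inner product is linear in its first entry. Functions and one-forms on $M$ are also regarded as functions on $SM^\circ$.

\subsection{The Non-Abelian X-ray Transform}

A \textbf{unitary pair} $(A,\Phi)$ consists of a one-form $A$, smooth on $M$, and a Higgs field $\Phi\in\rho C^\infty(M;\C^{d\times d})$, both with values in the skew-Hermitian matrices. Thus $\nabla=\dd+A$ is an arbitrary smooth unitary connection on $M\times\C^d$. The associated transport operator is
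\[
P=X+A+\Phi .
\]
On a nontrapping AH surface, $A+\Phi$ decays exponentially along each unit speed geodesic $\gamma$ (see \S\ref{ssec:flow}). Hence the problem
\begin{equation}\label{eq:U}
\dot U+\big(A(\dot\gamma)+\Phi(\gamma)\big)U=0,\qquad \lim_{t\to-\infty}U(t)=\id,
\end{equation}
has a unique solution, which is unitary and has a limit $T^{(A,\Phi)}(\gamma)$ as $t\to+\infty$. The function $T^{(A,\Phi)}$ is the \textbf{scattering data} of the pair, and $(A,\Phi)\mapsto T^{(A,\Phi)}$ is the \textbf{non-Abelian X-ray transform}. In \cite{EG26} geodesics are labeled by their endpoints in the b-cosphere bundle. That labeling does not involve the pair, so equality of scattering data has the same meaning there and here.

\subsection{Main Results}

The following is \cite[Theorem 1]{EG26}.

\begin{theorem}\label{thm:gauge}
Let $(M^\circ,g)$ be a simple AH surface, and let $(A,\Phi)$ and $(\widetilde A,\widetilde\Phi)$ be unitary pairs with $T^{(A,\Phi)}=T^{(\widetilde A,\widetilde\Phi)}$. Then there is a unitary $Q\in C^\infty(M;\C^{d\times d})$ with $Q|_{\partial M}=\id$ such that
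\[
\dd+\widetilde A=Q^{-1}(\dd+A)Q\qquad\text{and}\qquad\widetilde\Phi=Q^{-1}\Phi Q .
\]
\end{theorem}

By the usual pseudolinearization, Theorem~\ref{thm:gauge} reduces to a linear statement.

\begin{theorem}\label{thm:linear}
Let $(M^\circ,g)$ be a simple AH surface and $(A,\Phi)$ a unitary pair. Let $\phi\in\rho C^\infty(M;\C^d)$ and let $B$ be a smooth $\C^d$-valued one-form on $M$. Suppose that $u\colon SM^\circ\to\C^d$ solves $Pu=\phi+B$ along every orbit of $X$ and tends to $0$ at both ends of every orbit. Then $u$ depends only on the base point, and $u\in\rho C^\infty(M;\C^d)$.
\end{theorem}

This contains \cite[Theorem 2]{EG26}, where $\phi$ and $B$ must vanish to infinite order at $\partial M$. Removing that hypothesis is what makes boundary determination unnecessary.

Theorem~\ref{thm:linear} rests on two solvability results, for which we need some notation. Put $N=-iV$. A function $a$ has \textbf{degree} $k$ if $Na=ka$, and $u_k$ denotes the component of degree $k$ of a function or distribution $u$. For $m=1,2$ let $\cH_m$ be the Hilbert space of series
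\[
\psi=\sum_{k\ge m}\psi_k,\qquad \|\psi\|_{\cH}^2:=\sum_{k\ge m}k^{-2}\|\psi_k\|^2<\infty .
\]
These are distributions on $SM^\circ$, with values in $\C$ or $\C^d$ according to context. We give
\[
\cD=\{\psi\in\cH_2: X\psi\in\cH_1\}
\]
the norm $\|\psi\|_\cD=\|\psi\|_\cH+\|X\psi\|_\cH$, which makes it a Banach space. Finally, let $f\in C^\infty(M;\R)$ solve the Dirichlet problem $\Delta_{\bar g}f=1$, $f|_{\partial M}=0$, where $\Delta=\operatorname{div}\operatorname{grad}$. Since $M$ is a surface, $\Delta_gf=\rho^2$. We set
\[
\beta=-2(Xf)_1 ,
\]
a scalar function of degree $1$.

\begin{theorem}\label{thm:factor}
On a simple AH surface there are $s_0>0$ and a holomorphic map $s\mapsto\tau_s\in\cD$, defined for complex $|s|<s_0$, such that $\tau_0=0$ and the scalar distribution $\sigma_s=1+\tau_s$ satisfies
\[
X\sigma_s=s\beta\sigma_s .
\]
\end{theorem}

\begin{theorem}\label{thm:surj}
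For every unitary pair on a simple AH surface there is $\alpha_0\ge0$ such that
\[
P+\alpha\beta\colon\cD\to\cH_1
\]
has a bounded linear right inverse for all real $\alpha\ge\alpha_0$. If $A=0$ and $\Phi=0$, one can take $\alpha_0=0$.
\end{theorem}

Theorem~\ref{thm:factor} follows from Theorem~\ref{thm:surj} by a Neumann series. The first concerns small multiples of $\beta$ and the second, in general, large ones. They are linked by the identity
\[
P(\sigma_s^n\psi)=\sigma_s^n(P+ns\beta)\psi ,
\]
since $ns$ can be large while $s$ is small. For a test function $q$ of positive degree, this identity will show that $(\sigma_s^nq,u)=0$ for $s$ in a real interval. The left side is holomorphic in $s$, so it also vanishes at $s=0$, where it equals $(q,u)$. At no point do we need $\sigma_s$ to be smooth, bounded or invertible.

\subsection{Motivation and Historical Discussion}

For compact simple surfaces, the analog of Theorem~\ref{thm:gauge} is due to Paternain, Salo and Uhlmann \cite{PSU12}. They add a scalar connection to make the curvature term in a Pestov identity definite, and remove it with a smooth holomorphic integrating factor $e^{w}$. Such factors were introduced by Salo and Uhlmann \cite{SU11}. Their construction uses the surjectivity of the backprojection $I_0^*$, which Pestov and Uhlmann \cite{PU05} proved microlocally. The book \cite{PSU23} gives a full account.

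The geodesic X-ray transform on AH manifolds was studied by Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU19}. Grebnev \cite{Gre23} proved gauge equivalence assuming negative curvature, fast decay and the absence of twisted conformal Killing tensors. To our knowledge, the only earlier proof of Theorem~\ref{thm:gauge} is that of Eptaminitakis and Grebnev \cite{EG26}, who follow the strategy of \cite{PSU12}. To control $e^w$ at infinity they use a resolution of the sphere bundle, Melrose's pushforward theorem, and the 0-calculus results of \cite{Ept22}. They also need boundary determination to infinite order. We bypass these steps. In particular we do not reprove their results on $I_0^*$, which hold in all dimensions and have independent interest.

Several of our ingredients are borrowed. The pseudolinearization and the added scalar connection come from \cite{PSU12}. The Pestov identity with a Higgs field, and the choice of a scalar connection from a solution of $\Delta f=1$, appear in \cite{MNP21}. The identity \eqref{eq:GK} goes back to Guillemin and Kazhdan \cite{GK80}. Lemma~\ref{lem:index} and the duality argument in \S\ref{ssec:duality} are modeled on the treatment of Anosov surfaces in \cite{PSU14}. Products of fiberwise holomorphic invariant distributions were used in \cite{PSU14,Gui17}, and Bohr, Lefeuvre and Paternain \cite{BLP24} showed microlocally that on closed surfaces these distributions form an algebra. Lemma~\ref{lem:product} is an elementary result of the same kind. Distributional integrating factors are mentioned in \cite{PSU14}, whose authors remark that they could not make use of them. The step we believe to be new is the use of powers of $\sigma_s$ together with analytic continuation in $s$.

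\subsection{Outline}

Section~\ref{sec:SM} contains three lemmas on the sphere bundle. In \S\ref{sec:main} we deduce Theorems~\ref{thm:gauge} and~\ref{thm:linear} from Theorems~\ref{thm:factor} and~\ref{thm:surj}, which are proved in \S\ref{sec:surj}. No result of \cite{EG26} is used.

\subsection{AI Statement}

This paper was written by Claude, an AI model.

\section{The Unit Sphere Bundle and the Geodesic Flow}\label{sec:SM}

From now on $(M^\circ,g)$ is a simple AH surface.

\subsection{The Flow Near Infinity}\label{ssec:flow}

Let $\OSM$ be the unit sphere bundle of $(M,\bar g)$. It is compact, and we identify its interior with $SM^\circ$ by rescaling. Over the collar we write $g$-unit vectors as
\[
v=\rho\,(-\cos\theta\,\partial_\rho+h^{-1}\sin\theta\,\partial_y).
\]
Then $(\rho,y,\theta)$ are smooth coordinates on $\OSM$ and $V=\pm\partial_\theta$. Smooth one-forms on $M$ define elements of $\rho C^\infty(\OSM)$, and so do their components of each degree. In particular $A,\Phi,\beta\in\rho C^\infty(\OSM)$. Since $\dd V_g=\rho^{-2}\dd V_{\bar g}$, we have $\rho C^\infty(\OSM)\subset L^2(SM^\circ)$.

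With $\kappa=\partial_\rho\log h$, the geodesic equations of \eqref{eq:normal} are
\begin{equation}\label{eq:geod}
\dot\rho=-\rho\cos\theta,\qquad \dot y=\rho h^{-1}\sin\theta,\qquad\dot\theta=-(1-\rho\kappa)\sin\theta .
\end{equation}
Thus $X$, $V$ and $X_\perp:=[X,V]$ extend to smooth vector fields on $\OSM$ tangent to the boundary, and they preserve $\rho C^\infty(\OSM)$. Fix $\epsilon>0$ so small that $\{\rho\le\epsilon\}$ lies in the collar and that $|\rho\kappa|\le\frac12$ and $K\le-\frac12$ there. The \textbf{outgoing region} is
\[
\cO=\{\rho\le\epsilon,\ |\theta|\le\pi/2\}\subset\OSM .
\]

\begin{lemma}\label{lem:flow}
The set $\cO$ is forward invariant, and orbits starting in it satisfy $\rho(t)\le C\rho(0)e^{-t}$ and $|\theta(t)|\le Ce^{-t}$ for $t\ge0$. Every orbit in $SM^\circ$ enters the interior of $\cO$.
\end{lemma}

\begin{proof}
By \eqref{eq:geod}, $\rho$ and $|\theta|$ do not increase in $\cO$, and
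\[
\tfrac{\dd}{\dd t}\tan(\theta/2)=-(1-\rho\kappa)\tan(\theta/2).
\]
This gives $|\theta|\le Ce^{-t/2}$. Hence $\int_0^\infty(1-\cos\theta)\,\dd t\le C$, and the bound on $\rho$ follows. In turn $\int_0^\infty|\rho\kappa|\,\dd t\le C$, which gives the stated bound on $\theta$. Along any orbit in $SM^\circ$ we have $\rho\to0$, so at some time $\rho<\epsilon$ and $\dot\rho<0$. At that time $|\theta|<\pi/2$.
\end{proof}

Let $\gamma_{x,v}$ be the geodesic with initial data $(x,v)\in SM^\circ$. Applying the lemma to $v$ and to $-v$, we find that
\begin{equation}\label{eq:decay}
\rho(\gamma_{x,v}(t))\le Ce^{-|t|},\qquad\text{locally uniformly in }(x,v)\in SM^\circ .
\end{equation}

\subsection{Positivity of the Index Form}

The next lemma is the only place where the hypothesis on Jacobi fields enters.

\begin{lemma}\label{lem:index}
There is $c>0$, depending only on $g$, such that for every unitary pair and every $w\in C_c^\infty(SM^\circ;\C^d)$,
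\[
\|Pw\|^2-(Kw,w)\ge c\big(\|Pw\|^2+\|w\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\lambda(x,v)$ be the bottom of the spectrum of $-\partial_t^2-K(\gamma_{x,v}(t))$ on $L^2(\R)$. This function is invariant under the flow. It is continuous, because by \eqref{eq:decay} the potential depends continuously on $(x,v)$ in $L^\infty(\R)$.

The potential tends to $1$ as $t\to\pm\infty$, so the essential spectrum is $[1,\infty)$ by Weyl's theorem. If $\lambda(x,v)$ were $0$, it would therefore be an eigenvalue. A real eigenfunction $z\in H^2(\R)$ would satisfy $\ddot z+Kz=0$ and tend to $0$ at both ends, which simplicity forbids. So $\lambda$ never vanishes.

On geodesics contained in $\{\rho\le\epsilon\}$ we have $\lambda\ge\frac12$. Such geodesics exist: start with $\theta=\pi/2$ and apply Lemma~\ref{lem:flow} to $\pm v$. As $SM^\circ$ is connected, $\lambda>0$ everywhere. All remaining geodesics meet the compact set $\{\rho\ge\epsilon\}$, so $\lambda_0:=\inf\lambda>0$.

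For $z\in C_c^\infty(\R;\C^d)$, the integral $\int(|\dot z|^2-K|z|^2)\,\dd t$ along any geodesic is thus bounded below both by $\lambda_0\int|z|^2\dd t$ and by $\int(|\dot z|^2-\sup|K|\,|z|^2)\,\dd t$. A convex combination of the two bounds gives
\[
\int_\R\big(|\dot z|^2-K|z|^2\big)\,\dd t\ge c\int_\R\big(|\dot z|^2+|z|^2\big)\,\dd t .
\]
Take $z=U^{-1}w$ along an orbit, with $U$ as in \eqref{eq:U}. Then $|z|=|w|$ and $|\dot z|=|Pw|$. Writing $I$ for integration over complete orbits, we obtain $I\Gamma\ge0$ for $\Gamma=(1-c)|Pw|^2-(K+c)|w|^2$. The positive function $\zeta=\rho/I\rho$ has $I\zeta=1$. Since the flow preserves the Liouville measure, Fubini's theorem gives $\int \Gamma=\int(I\zeta)\,\Gamma=\int\zeta\,I\Gamma\ge0$.
\end{proof}

\subsection{Vertical Fourier Analysis and Products}

The operators $\eta_\pm=\frac12(X\pm iX_\perp)$ of \cite{GK80} satisfy
\begin{equation}\label{eq:structure}
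X=\eta_++\eta_-,\qquad\eta_+^*=-\eta_-,\qquad[N,\eta_\pm]=\pm\eta_\pm,\qquad 2[\eta_+,\eta_-]=-KN ;
\end{equation}
see \cite[Chapters 3 and 6]{PSU23}. On functions of degree $0$ we have $4\eta_+\eta_-=4\eta_-\eta_+=\Delta_g$. On functions of any fixed degree, $\eta_-$ is a Cauchy--Riemann operator and hence elliptic. Note that $\beta=-2\eta_+f$.

We use two consequences of \eqref{eq:normal}. First, there are cutoffs $\chi_j\in C_c^\infty(M^\circ;[0,1])$ that equal $1$ on any given compact set for large $j$ and satisfy $\sup|\dd\chi_j|_g\to0$; take a fixed cutoff of $j^{-1}\log\rho$. Second,
\begin{equation}\label{eq:sobolev}
H^1(M^\circ,g)\subset L^p(M^\circ,g)\quad\text{continuously, for }2\le p<\infty .
\end{equation}
Indeed, $M^\circ$ is covered with bounded overlap by charts in which $g$ is uniformly comparable to the Euclidean metric on a unit square. Near $\partial M$ these are rescaled coordinate squares of side comparable to $\rho$. Summing the planar Sobolev inequality over the charts gives \eqref{eq:sobolev}.

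Call a series $\Psi=\sum_{k\ge0}\Psi_k$ \textbf{tempered} if $\|\Psi_k\|$ grows at most polynomially. If $V^lu\in L^2$ for all $l$, then $\|u_k\|$ decays faster than any power of $k$, so the pairing $(\Psi,u)=\sum_k(\Psi_k,u_k)$ converges absolutely. In particular $\Psi$ is a distribution, and $(X\Psi)_k=\eta_+\Psi_{k-1}+\eta_-\Psi_{k+1}$. We multiply such series as formal power series, so that each component of a product is a finite sum.

\begin{lemma}\label{lem:product}
Let $\psi^1,\dots,\psi^n\in\cD$, with all but at most one of them scalar. Then $\Psi=\psi^1\cdots\psi^n$ is tempered, with
\[
\|\Psi_k\|\le C_nk^{4n}\,\|\psi^1\|_\cD\cdots\|\psi^n\|_\cD ,
\]
and $X\Psi$ is given in each degree by the product rule.
\end{lemma}

\begin{proof}
For $a\in C_c^\infty(SM^\circ)$ of degree $k\ge1$, \eqref{eq:structure} gives
\begin{equation}\label{eq:GK}
\|\eta_+a\|^2=\|\eta_-a\|^2-\tfrac k2(Ka,a).
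\end{equation}
Suppose only that $a$ has degree $k$ and $a,\eta_-a\in L^2$. Then $a\in H^1_{\rm loc}$ by ellipticity, so \eqref{eq:GK} holds for $\chi_ja$. Letting $j\to\infty$, we get $\|\eta_+a\|\le\|\eta_-a\|+Ck\|a\|$.

Now let $\psi\in\cD$ with $\|\psi\|_\cD\le1$, so that $\|\psi_k\|,\|(X\psi)_k\|\le k$. We have $\psi_0=\psi_1=0$ and $\eta_-\psi_k=(X\psi)_{k-1}-\eta_+\psi_{k-2}$. By induction on $k$, it follows that $\eta_\pm\psi_k\in L^2$ and
\[
\|\eta_\pm\psi_k\|\le\|\eta_+\psi_{k-2}\|+Ck^2 .
\]
Hence $\|\eta_\pm\psi_k\|\le Ck^3$. The modulus $|\psi_k|$ is a function on $M^\circ$, and
\[
\big|\dd|\psi_k|\big|_g^2\le|X\psi_k|^2+|X_\perp\psi_k|^2=2|\eta_+\psi_k|^2+2|\eta_-\psi_k|^2 .
\]
So \eqref{eq:sobolev} gives $\|\psi_k\|_{L^p}\le C_pk^3$ for $2\le p<\infty$.

The component $\Psi_k$ is a sum of at most $k^n$ products $\psi^1_{k_1}\cdots\psi^n_{k_n}$ with all $k_i\le k$. H\"older's inequality with $p=2n$ gives the stated bound. Each factor lies in $H^1_{\rm loc}$ and in $L^p$ for all $2\le p<\infty$, so each of these products obeys the product rule.
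\end{proof}

\section{The Non-Abelian X-ray Transform}\label{sec:main}

Here we take Theorems~\ref{thm:factor} and~\ref{thm:surj} for granted and prove Theorems~\ref{thm:gauge} and~\ref{thm:linear}.

\subsection{Regularity of Solutions to Transport Equations}

In the outgoing region, $\rho$ and $\theta$ decay at the same rate. As a result, solutions that vanish at both ends of every orbit are smooth on $\OSM$.

\begin{proposition}\label{prop:reg}
Let $a\in C^\infty(\OSM;\C^{d\times d})$ and $b\in C^\infty(\OSM;\C^d)$. Suppose that $u\colon SM^\circ\to\C^d$ solves $Xu+\rho au=\rho b$ along every orbit and tends to $0$ at both ends of every orbit. Then $u\in\rho C^\infty(\OSM;\C^d)$.
\end{proposition}

\begin{proof}
Consider the forward orbit of a point $p\in\cO$, allowing $\rho(p)=0$. Use $r=e^{-t}\in(0,1]$ as the parameter, and write $\rho=rR$ and $\theta=r\Theta$. With $'=\dd/\dd r$, the system \eqref{eq:geod} becomes
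\[
R'=R\,\frac{\cos(r\Theta)-1}{r},\qquad y'=-\frac{R\sin(r\Theta)}{h},\qquad\Theta'=\frac{\sin(r\Theta)-r\Theta}{r^2}-R\kappa\,\frac{\sin(r\Theta)}{r},
\]
where $h$ and $\kappa$ are evaluated at $(rR,y)$. The initial value at $r=1$ is $p$. The right-hand sides are smooth up to $r=0$, and $R$ and $\Theta$ stay bounded by Lemma~\ref{lem:flow}. So the solution continues to $r=0$ and is smooth in $(r,p)\in[0,1]\times\cO$. If $\rho(p)=0$, then $R\equiv0$.

In the variable $r$, the transport equation and the condition at $t=+\infty$ read
\[
u'=R\,(au-b),\qquad u|_{r=0}=0 .
\]
This is a linear initial value problem whose coefficients are smooth on $[0,1]\times\cO$. The value of its solution at $r=1$ is therefore a smooth function of $p\in\cO$. It equals $u(p)$ when $\rho(p)>0$ and vanishes when $\rho(p)=0$.

Every orbit in $SM^\circ$ enters the interior of $\cO$. By smooth dependence over finite times, $u$ is smooth on all of $SM^\circ$. The function $u(x,-v)$ satisfies hypotheses of the same form, so what we proved on $\cO$ also holds on $\{\rho\le\epsilon,\ |\theta-\pi|\le\pi/2\}$. Thus all derivatives of $u$ in $(\rho,y,\theta)$ are bounded on $\{0<\rho\le\epsilon\}$. Hence $u$ extends smoothly to $\OSM$, and it vanishes on the boundary.
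\end{proof}

\subsection{Fourier Analysis of the Transport Equation -- Proof of Theorem~\ref{thm:linear}}

Proposition~\ref{prop:reg} gives $u\in\rho C^\infty(\OSM;\C^d)$, so $V^lu\in L^2$ for all $l$. It suffices to prove that $u_k=0$ for $k\ge1$. Indeed, the same statement for $\bar u$ and the unitary pair $(\bar A,\bar\Phi)$ gives $u_k=0$ for $k\le-1$. Then $u$ is constant on the fibers of $\OSM$ and so belongs to $\rho C^\infty(M;\C^d)$.

Let $q\in C_c^\infty(SM^\circ;\C^d)$ have degree $k\ge1$. Take $s_0$ and $\sigma_s=1+\tau_s$ from Theorem~\ref{thm:factor}, and $\alpha_0$ from Theorem~\ref{thm:surj}. Fix an integer $n\ge1$ with $ns_0/2\ge\alpha_0$, and define
\[
J(s)=(\sigma_s^nq,u)=(q,u)+\sum_{m=1}^n\binom nm(\tau_s^mq,u),\qquad|s|<s_0 .
\]
By Lemma~\ref{lem:product}, the $m$-th term of the sum is a bounded $m$-linear form on $\cD$ evaluated at $(\tau_s,\dots,\tau_s)$. Hence $J$ is holomorphic, and $J(0)=(q,u)$.

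Now let $s$ be real with $s_0/2<s<s_0$. By Theorem~\ref{thm:surj} there is $\psi\in\cD$ with $(P+ns\beta)\psi=q$. By Lemma~\ref{lem:product}, the series $\Psi=\sigma_s^n\psi$ is tempered and
\[
P\Psi=\sigma_s^n(P+ns\beta)\psi=\sigma_s^nq .
\]
The right side is supported over a compact subset of $M^\circ$, and $P$ is formally skew-adjoint. So for large $j$,
\[
J(s)=(P\Psi,\chi_ju)=-\big(\Psi,\chi_j(\phi+B)\big)-\big(\Psi,(X\chi_j)u\big).
\]
The first term on the right is zero, because $\Psi$ contains only degrees $\ge2$ while $\phi+B$ contains only the degrees $0,\pm1$. The second tends to $0$ as $j\to\infty$, because $\|V^l((X\chi_j)u)\|\le C_l\sup|\dd\chi_j|_g$ for every $l$.

Thus $J$ vanishes on an interval, and so on the whole disc $|s|<s_0$. In particular $(q,u)=J(0)=0$. Since $q$ was arbitrary, $u_k=0$. \qed

\subsection{Gauge Equivalence -- Proof of Theorem~\ref{thm:gauge}}

Solving \eqref{eq:U} along all geodesics for the two pairs gives unitary matrix functions $U$ and $\widetilde U$ on $SM^\circ$. Their quotient $Q=U\widetilde U^{-1}$ is unitary, and along each orbit
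\begin{equation}\label{eq:Q}
XQ+(A+\Phi)Q-Q(\widetilde A+\widetilde\Phi)=0 .
\end{equation}
It tends to $\id$ as $t\to-\infty$ by construction, and as $t\to+\infty$ because the scattering data agree. So $W=Q-\id$ tends to $0$ at both ends of each orbit and solves
\[
XW+(AW-W\widetilde A)+(\Phi W-W\widetilde\Phi)=(\widetilde\Phi-\Phi)+(\widetilde A-A).
\]
The maps $W\mapsto AW-W\widetilde A$ and $W\mapsto\Phi W-W\widetilde\Phi$ are skew-Hermitian for the Hilbert--Schmidt inner product. They therefore form a unitary pair of rank $d^2$, and Theorem~\ref{thm:linear} gives $W\in\rho C^\infty(M;\C^{d\times d})$. Hence $Q$ is smooth on $M$ and equals $\id$ on $\partial M$. The parts of \eqref{eq:Q} that are odd and even in $v$ are $\dd Q+AQ=Q\widetilde A$ and $\Phi Q=Q\widetilde\Phi$. These are the required relations. \qed

\section{Surjectivity and Integrating Factors}\label{sec:surj}

It remains to prove Theorems~\ref{thm:factor} and~\ref{thm:surj}. The energy identity behind them is needed only for compactly supported functions.

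\subsection{A Pestov Estimate}

For real $\alpha$, let
\begin{equation}\label{eq:Palpha}
P_\alpha=P+\alpha(\eta_-f-\eta_+f)=e^{-\alpha f}(P+\alpha\beta)e^{\alpha f}.
\end{equation}
The function $\eta_-f-\eta_+f=-iX_\perp f$ comes from a purely imaginary one-form. This form is $i\star\dd f$ up to sign, and it is smooth on $M$ because the Hodge star on one-forms is conformally invariant. So $P_\alpha$ is the transport operator of a unitary pair, and Lemma~\ref{lem:index} applies to it with the same constant $c$ for all $\alpha$. Let $\Pi$ be the projection onto the degrees $\ge2$.

\begin{proposition}\label{prop:pestov}
There is $\alpha_0\ge0$, equal to $0$ if $A=0$ and $\Phi=0$, with the following property. If $\alpha\ge\alpha_0$ and $w\in C_c^\infty(SM^\circ;\C^d)$ contains only degrees $\ge1$, then
\[
\|Nw\|\le2c^{-1/2}\,\|N\Pi P_\alpha w\| .
\]
\end{proposition}

\begin{proof}
Write $A=A_1+A_{-1}$ and $\mu_\pm=\eta_\pm+A_{\pm1}\mp\alpha(\eta_\pm f)$, so that $P_\alpha=\mu_++\mu_-+\Phi$. Put $\Lambda=[N,P_\alpha]=\mu_+-\mu_-$. Then $[N,\Lambda]=P_\alpha-\Phi$. From \eqref{eq:structure} and $\Delta_gf=\rho^2$ we get
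\[
[\Lambda,P_\alpha]=2[\mu_+,\mu_-]+[\Lambda,\Phi]=-KN+\alpha\rho^2+E,
\]
where $E$ is multiplication by the matrix function
\[
2\big(\eta_+A_{-1}-\eta_-A_1+[A_1,A_{-1}]\big)+(\eta_+-\eta_-)\Phi+[A_1-A_{-1},\Phi].
\]
This function does not depend on $\alpha$, and it lies in $\rho C^\infty(\OSM)$ by \S\ref{ssec:flow}. Choose $C_0$ with $|E|,|\Phi|\le C_0\rho$ in operator norm. If $A=0$ and $\Phi=0$, take $C_0=0$.

The operator $S=P_\alpha N$ has formal adjoint $S^*=-NP_\alpha=-S-\Lambda$. Therefore
\[
[S,S^*]=[\Lambda,P_\alpha N]=[\Lambda,P_\alpha]N-P_\alpha(P_\alpha-\Phi).
\]
Since $\|S^*w\|^2-\|Sw\|^2=([S,S^*]w,w)$, we obtain the \textbf{Pestov identity}
\begin{equation}\label{eq:pestov}
\begin{aligned}
\|NP_\alpha w\|^2-\|P_\alpha w\|^2={}&\|Sw\|^2-(KNw,Nw)+\alpha(\rho^2Nw,w)\\
&+(ENw,w)-(\Phi w,P_\alpha w).
\end{aligned}
\end{equation}

We estimate its terms, writing $Z=\|N\Pi P_\alpha w\|$. As $P_\alpha w$ contains only degrees $\ge0$, the left side equals $\sum_{k\ge0}(k^2-1)\|(P_\alpha w)_k\|^2$, which is at most $Z^2$. On the right, Lemma~\ref{lem:index} applied to $Nw$ gives
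\[
\|Sw\|^2-(KNw,Nw)\ge c\|Sw\|^2+c\|Nw\|^2 .
\]
Next, $(\rho^2Nw,w)\ge\|\rho w\|^2$ and $|(ENw,w)|\le C_0\|\rho w\|\,\|Nw\|$. For the last term we compare two components of degree $1$. Since $w_0=0$,
\[
(P_\alpha w)_1=\mu_-w_2+\Phi w_1\qquad\text{and}\qquad(Sw)_1=2\mu_-w_2+\Phi w_1 .
\]
Hence $\|(P_\alpha w)_1\|\le\|Sw\|+C_0\|\rho w\|$. As $\Phi w$ contains only degrees $\ge1$, it follows that
\[
|(\Phi w,P_\alpha w)|\le C_0\|\rho w\|\big(\|Sw\|+C_0\|\rho w\|+Z\big).
\]
For $\alpha\ge0$, inserting these bounds in \eqref{eq:pestov} gives
\[
Z^2\ge c\|Sw\|^2+c\|Nw\|^2+(\alpha-C_0^2)\|\rho w\|^2-C_0\|\rho w\|\big(\|Nw\|+\|Sw\|+Z\big).
\]
By Young's inequality,
\[
2Z^2\ge\tfrac c2\|Nw\|^2+\big(\alpha-(2+c^{-1})C_0^2\big)\|\rho w\|^2 .
\]
The claim follows with $\alpha_0=(2+c^{-1})C_0^2$.
\end{proof}

\subsection{Duality -- Proof of Theorem~\ref{thm:surj}}\label{ssec:duality}

Let $\alpha\ge\alpha_0$ and $q\in\cH_1$. For $w$ as in Proposition~\ref{prop:pestov},
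\[
|(w,q)|\le\|Nw\|\,\|q\|_\cH\le2c^{-1/2}\|q\|_\cH\,\|N\Pi P_\alpha w\| .
\]
So $N\Pi P_\alpha w\mapsto(w,q)$ is a well-defined bounded functional on a subspace of $L^2$. Let $\xi$ be its Riesz representative in the closure of that subspace. Then $\xi$ contains only degrees $\ge2$, depends linearly on $q$, and satisfies $\|\xi\|\le2c^{-1/2}\|q\|_\cH$.

The series $\psi=-N\xi$ lies in $\cH_2$, has $\|\psi\|_\cH=\|\xi\|$, and satisfies $(w,q)=-(P_\alpha w,\psi)$ for all such $w$. If instead $w\in C_c^\infty$ contains only degrees $\le0$, both sides of this equality are zero. It therefore holds for all test functions, which means that $P_\alpha\psi=q$.

Multiplication by $e^{\pm\alpha f}$ is bounded on $\cH_1$ and $\cH_2$. So by \eqref{eq:Palpha}, $P+\alpha\beta$ has a bounded linear right inverse $\cH_1\to\cH_2$. Finally, $A+\Phi+\alpha\beta$ is bounded and contains only the degrees $0,\pm1$, so it maps $\cH_2$ boundedly to $\cH_1$. The equation then shows that the right inverse is bounded into $\cD$. \qed

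\subsection{Integrating Factors -- Proof of Theorem~\ref{thm:factor}}

Theorem~\ref{thm:surj} with $d=1$, $A=0$, $\Phi=0$ and $\alpha=0$ gives a bounded right inverse $G\colon\cH_1\to\cD$ of $X$. The function $\beta\in\rho C^\infty(\OSM)$ is bounded, square integrable and of degree $1$. Hence $\beta\in\cH_1$, and $L\psi=G(\beta\psi)$ defines a bounded operator on $\cD$. For $|s|<s_0:=(1+\|L\|)^{-1}$ put
\[
\tau_s=s\sum_{m=0}^\infty s^mL^m\,G\beta .
\]
This is holomorphic in $s$ with values in $\cD$, and $\tau_0=0$. Moreover $\tau_s=sG(\beta+\beta\tau_s)$. Applying $X$ gives $X\sigma_s=s\beta\sigma_s$. \qed

\begin{thebibliography}{GGSU19}

\bibitem[BLP24]{BLP24}
J.~Bohr, T.~Lefeuvre and G.~P. Paternain, \emph{Invariant distributions and the transport twistor space of closed surfaces}, J. Lond. Math. Soc. (2) \textbf{109} (2024); arXiv:2301.07391.

\bibitem[Ept22]{Ept22}
N.~Eptaminitakis, \emph{Stability estimates for the X-ray transform on simple asymptotically hyperbolic manifolds}, Pure Appl. Anal. \textbf{4} (2022), 487--516.

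\bibitem[EG26]{EG26}
N.~Eptaminitakis and H.~Grebnev, \emph{The non-Abelian X-ray transform on simple asymptotically hyperbolic surfaces}, arXiv:2611.02264 (2026).

\bibitem[GGSU19]{GGSU19}
C.~R. Graham, C.~Guillarmou, P.~Stefanov and G.~Uhlmann, \emph{X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds}, Ann. Inst. Fourier \textbf{69} (2019), 2857--2919.

\bibitem[GL91]{GL91}
C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem[Gre23]{Gre23}
H.~Grebnev, \emph{The non-Abelian X-ray transform on asymptotically hyperbolic spaces}, arXiv:2312.09408 (2023).

\bibitem[Gui17]{Gui17}
C.~Guillarmou, \emph{Invariant distributions and X-ray transform for Anosov flows}, J. Differential Geom. \textbf{105} (2017), 177--208.

\bibitem[GK80]{GK80}
V.~Guillemin and D.~Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology \textbf{19} (1980), 301--312.

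\bibitem[MNP21]{MNP21}
F.~Monard, R.~Nickl and G.~P. Paternain, \emph{Consistent inversion of noisy non-Abelian X-ray transforms}, Comm. Pure Appl. Math. \textbf{74} (2021), 1045--1099.

\bibitem[PSU12]{PSU12}
G.~P. Paternain, M.~Salo and G.~Uhlmann, \emph{The attenuated ray transform for connections and Higgs fields}, Geom. Funct. Anal. \textbf{22} (2012), 1460--1489.

\bibitem[PSU14]{PSU14}
G.~P. Paternain, M.~Salo and G.~Uhlmann, \emph{Spectral rigidity and invariant distributions on Anosov surfaces}, J. Differential Geom. \textbf{98} (2014), 147--181.

\bibitem[PSU23]{PSU23}
G.~P. Paternain, M.~Salo and G.~Uhlmann, \emph{Geometric inverse problems, with emphasis on two dimensions}, Cambridge Stud. Adv. Math., vol.~204, Cambridge University Press, 2023.

\bibitem[PU05]{PU05}
L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. (2) \textbf{161} (2005), 1093--1110.

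\bibitem[SU11]{SU11}
M.~Salo and G.~Uhlmann, \emph{The attenuated ray transform on simple surfaces}, J. Differential Geom. \textbf{88} (2011), 161--187.

\end{thebibliography}

\end{document}
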